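\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mcw}{\mathsf{mcw}}
\newcommand{\mrw}{\mathsf{mrw}}
\newcommand{\Mer}{\mathsf{Mer}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\BPL}{\mathsf{BPL}}

\title{The rank of an unambiguous finite automaton\\ in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ matrices of dimension $n$ generate a monoid of zero-one matrices, that is, they form an unambiguous finite automaton. Kiefer and Ryzhikov showed that the minimum rank of a matrix in this monoid can be computed in $\NC^2$ and in time $\OO(mn^4)$.

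We give a randomised algorithm that computes this rank with $\Ot(mn^\omega)$ arithmetic operations, where $\omega$ is the exponent of matrix multiplication. It rests on a formula for the rank in terms of greatest common divisors of minors, and on a method for computing joint invariant subspaces of arbitrary matrices within the same bound.

We also construct a matrix of minimum rank deterministically in time $\OO(mn^3\log n)$, and in time $\OO(mn^2\log n)$ for total DFAs. Some word of minimum rank always has a straight line program of size $\OO(n)$, which is optimal. Finally, a word of minimum rank can be found in $\NC$, which answers a question of Eppstein.
\end{abstract}

\section{Introduction}

Most reachability questions about finitely generated matrix monoids are undecidable or intractable. Monoids in which all entries of all matrices are zero or one are a useful exception. They are the transition monoids of unambiguous finite automata (UFAs), and they underlie the theory of variable-length codes~\cite{BPR10}.

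A basic invariant of such a monoid is its \emph{rank}, the least real rank of its elements. It is zero when some product of the generators vanishes. For a total deterministic automaton it is one when the automaton is synchronising. For the automaton of a complete regular code it is the degree of the code.

Kiefer and Ryzhikov~\cite{KR26} computed the rank by a combination of linear algebra and a search through pairs of states. Both parts have natural cubic implementations, even over two letters, while the input has only quadratic size. This paper has three aims.
\begin{itemize}
\item We remove both cubic steps and compute the rank at the cost of polylogarithmically many matrix multiplications per letter.
\item We construct matrices of minimum rank faster, and determine the worst-case order of the size of a straight line program for them.
\item We extend the parallel upper bound from the value of the rank to a word attaining it.
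\end{itemize}

\section{Existing results and our contributions}

Throughout, $n$, $m$ and $t$ are the numbers of states, letters and transitions. The notation $\Ot$ hides factors polylogarithmic in $mn$, and $\omega$ is such that $n\times n$ matrices can be multiplied with $\OO(n^\omega)$ operations. One can take $\omega=2.372$~\cite{ADV25}. In characteristic zero, a recent preprint allows every $\omega>9/4$~\cite{OAI26a}.

\subsection{Total DFAs}

Eppstein~\cite{Epp90} decides whether a total DFA has rank one in time $\OO(mn^2)$, and finds a word of rank one in time $\OO(n^3+mn^2)$. He asked whether such a word can be found in $\NC$. Kiefer and Ryzhikov~\cite{KR26} extended the bound $\OO(n^3+mn^2)$ to arbitrary rank and repeated the question in that generality. Deciding rank one is $\NL$-complete, even for strongly connected binary DFAs~\cite{KR25}.

\subsection{Unambiguous finite automata}

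Words of minimum rank have polynomial length and can be found in polynomial time. This is due to Carpi~\cite{Car88} for complete strongly connected UFAs and to Kiefer and Mascle~\cite{KM21} in general. The main result of~\cite{KR26} is that the rank is computable in $\NC^2$ and in time $\OO(mn^4)$. That paper also finds a matrix of minimum rank in time $\OO(mn^4)$, through a straight line program (SLP) of size $\OO(n^2)$.

Chistikov and Rino~\cite{CR26} have since given a product construction for automata with only $\OO(nt)$ transitions. Substituting it into the linear-algebraic algorithm of~\cite{KR26} gives $\OO(mn^3)$ arithmetic operations, which we take as the bound to beat.

The other cubic step of that algorithm computes the smallest subspace that contains given vectors and is invariant under given matrices. The same step underlies equivalence testing for weighted automata~\cite{Kie20}. For one matrix it can be done in time $\Ot(n^\omega)$~\cite{KG85}. Whether it can be done in subcubic time for several matrices is asked in~\cite{KR26}.

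\subsection{Cost models}

In the \emph{arithmetic model}, the four field operations and comparisons of rational numbers have unit cost. There is no rounding operation. This is how the Gaussian eliminations in~\cite{KR26} are counted. A \emph{word RAM} has words of $\OO(\log(mn))$ bits. Randomised algorithms are correct with probability at least $2/3$.

\subsection{Our contributions}

Our main result is that the rank of a UFA can be computed with $\Ot(mn^\omega)$ arithmetic operations (Theorem~\ref{thm:main}). If the exponent of matrix multiplication is two, this matches the input size up to a factor $n^{o(1)}$. The algorithm handles long integers, so this is not a word RAM bound. On a word RAM we obtain $\Ot(nt+mn^\omega)$ (Theorem~\ref{thm:ram}), which is the same bound for sparse automata.

There are two new ingredients. First, the maximum column weight of~\cite{KR26} is a quotient of two greatest common divisors of minors (Theorem~\ref{thm:gcd}), so pairs of states need not be searched at all. Second, invariant subspaces can be computed with $\Ot(mn^\omega)$ field operations (Theorem~\ref{thm:closure}). This answers the question above, with randomisation.

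Our combinatorial algorithm is based on the fact that one suitable word of length at most $n$, together with shortest paths between states, suffices to halve the rank reached so far (Lemma~\ref{lem:halve}). The parallel algorithm derandomises random products of short words. The table lists the results. The entry for total DFAs is an improvement when $m=o(n/\log n)$.

\begin{center}
\small
\begin{tabular}{llll}
\toprule
problem & previous best & this paper & Theorem\\
\midrule
rank, arithmetic model & $\OO(mn^3)$ \cite{KR26,CR26} & $\Ot(mn^\omega)$, randomised & \ref{thm:main}\\
matrix of minimum rank & $\OO(mn^4)$ \cite{KR26} & $\OO(mn^3\log n)$ & \ref{thm:find}\\
the same for total DFAs & $\OO(n^3+mn^2)$ \cite{Epp90,KR26} & $\OO(mn^2\log n)$ & \ref{thm:find}\\
worst-case SLP size & $\OO(n^2)$ \cite{KR26} & $\Theta(n)$ & \ref{thm:slp}\\
word of minimum rank & polynomial time \cite{KM21} & $\NC$ & \ref{thm:nc}\\
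rank of a total DFA & $\NC^2$ \cite{KR26} & $\NL$-complete, using \cite{OAI26b} & \ref{thm:nl}\\
\bottomrule
\end{tabular}
\end{center}

\section{Main definitions}

A \emph{UFA} with state set $Q$ and alphabet $\Sigma$ is a monoid morphism $M\colon\Sigma^*\to\{0,1\}^{Q\times Q}$, where matrices are multiplied over the integers. It is given by the matrices of the letters. A word $w$ \emph{leads} from $p$ to $q$ if $M(w)_{pq}=1$. The \emph{rank} $r$ of $M$ is the minimum real rank of the matrices $M(w)$, and $M$ is \emph{complete} if $r>0$. It is a \emph{total DFA} if every row of every $M(a)$ contains exactly one~$1$. \emph{Components} are the strongly connected components of the transition graph, viewed as UFAs.

We identify zero-one vectors with subsets of $Q$, and write $e_q$ for unit vectors. A \emph{column} of $M$ is a vector $M(w)e_q$, and a \emph{row} is a vector $e_q^TM(w)$. The state $q$ is \emph{reached} by $w$ if $M(w)e_q\ne0$, and it \emph{survives} $w$ if $e_q^TM(w)\neq0$. Two states are \emph{mergeable} if some column contains both. The set of states mergeable with $q$ is $\Mer(q)$.

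An \emph{SLP} is a list of rules, each defining a new symbol as a concatenation of letters and earlier symbols. Its \emph{size} is the total length of the right-hand sides.

Put $S=\sum_{a\in\Sigma}M(a)$. We use the following known facts.

\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite[Section 4.6]{KR26} The rank of $M$ is the sum of the ranks of its components. Concatenating words of minimum rank for the components, in topological order, gives a word of minimum rank for $M$.
\item[(b)] \cite{KM21} The spectral radius of $S$ is at most $m$, with equality if and only if $M$ is complete.
\item[(c)] \cite[Section 4.2]{KR26} If all powers of a square matrix are zero-one, and it has no zero row and no zero column, then it is a permutation matrix.
\item[(d)] \cite{Kie20} For a vector $z$ over any field, one can find with $\OO(mn^3)$ field operations a prefix-closed set $X$ of at most $n+1$ words such that the vectors $(z^TM(x),1)$, $x\in X$, span all vectors $(z^TM(w),1)$, $w\in\Sigma^*$. In particular, if $z^TM(x)y$ is constant on $X$, then it is constant on $\Sigma^*$.
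\item[(e)] \cite{CPRM26} A product of two zero-one matrices of dimension at most $n$ that is itself zero-one can be computed in time $\OO(n^2)$.
\end{enumerate}
\end{prop}

Determinants, solutions of linear systems, and a maximal independent subset of the rows of a matrix can be computed with $\Ot(n^\omega)$ field operations~\cite{IMH82}.

\section{The linear algebra toolbox}

\subsection{Weights as greatest common divisors}

In this subsection $M$ is complete and strongly connected. By the Perron--Frobenius theorem there are positive integer vectors $\alpha,\beta$ with $\alpha^TS=m\alpha^T$ and $S\beta=m\beta$. The \emph{weight} of a column $y$ is $\alpha^Ty$, and that of a row $z^T$ is $z^T\beta$. Let $\mcw$ and $\mrw$ be the largest weights of a column and of a row. Columns and rows attaining them are \emph{maximal}.

The next proposition is proved in~\cite[Sections 4.1--4.4]{KR26}, where (a)--(c) are attributed to C\'esari~\cite{Ces74}. Part (d) extends a result of Friedman~\cite{Fri90}. We state it without normalising $\alpha^T\beta$. Symmetric statements hold for rows.

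\begin{prop}\label{prop:weights}\leavevmode
\begin{enumerate}
\item[(a)] Every state lies in a maximal column. If $y$ is a maximal column, then so is $M(w)y$ for every $w$.
\item[(b)] For every $q$ there is $w$ such that $M(w)e_q$ is maximal. For such $w$, we have $M(w)e_{q'}=0$ for all $q'\in\Mer(q)\setminus\{q\}$.
\item[(c)] If $u$ has minimum rank, then $M(u)=\sum_{i=1}^r y_iz_i^T$ with maximal columns $y_i$ and maximal rows $z_i^T$. The $y_i$ are pairwise disjoint, and so are the $z_i$.
\item[(d)] $\alpha^T\beta=r\cdot\mcw\cdot\mrw$.
\end{enumerate}
\end{prop}

As in~\cite{KR26}, let $U$ be the span of the vectors $\alpha^TM(w)-\alpha^T$. The identity
\[
\alpha^T(M(a)-\Id)M(w)=\alpha^TM(aw)-\alpha^TM(w)
\]
shows that $U$ is the smallest subspace that contains all $\alpha^T(M(a)-\Id)$ and is closed under right multiplication by all $M(a)$.

For an integer matrix $B$ with $d$ independent rows, let $\gamma(B)$ be the greatest common divisor of its $d\times d$ minors. For $d=0$ put $\gamma(B)=1$.

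\begin{thm}\label{thm:gcd}
We have $\{\alpha^Ty\mid y\in U^\perp\cap\Z^Q\}=\mcw\cdot\Z$. Consequently, if the rows of an integer matrix $B$ form a basis of $U$, and $B_\alpha$ is $B$ with the additional row $\alpha^T$, then
\[
\mcw=\gamma(B_\alpha)/\gamma(B).
\]
\end{thm}

\begin{proof}
The set in question is a subgroup of $\Z$. It contains $\mcw$, since maximal columns lie in $U^\perp$ by Proposition~\ref{prop:weights}(a). Conversely, let $y\in U^\perp\cap\Z^Q$ and let $u$ have minimum rank. By Proposition~\ref{prop:weights}(c),
\[
\alpha^Ty=\alpha^TM(u)y=\mcw\cdot\sum_{i=1}^r z_i^Ty\in\mcw\cdot\Z.
\]

Now let $B$ have $d$ rows. Choose a unimodular $W$ with $BW=(B'\;\,0)$, where $B'$ is square. The last $n-d$ columns of $W$ form a basis of the lattice $U^\perp\cap\Z^Q$. Hence, the last $n-d$ entries $a_1,\dots,a_{n-d}$ of $\alpha^TW$ have greatest common divisor $\mcw$. The only maximal minors of $B_\alpha W$ that can be nonzero are the numbers $a_i\det B'$. Multiplication by $W$ preserves $\gamma$, so $\gamma(B)=|\det B'|$ and $\gamma(B_\alpha)=\mcw\cdot|\det B'|$.
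\end{proof}

\begin{exa}
Consider the total DFA from~\cite{KR26} in which $a$ maps $1,2,3,4$ to $1,3,3,1$ and $b$ maps them to $2,2,4,4$. We can take $\alpha=\beta=(1,1,1,1)^T$ and $B=(1,-1,1,-1)$. Then $\gamma(B)=1$ and $\gamma(B_\alpha)=2$, so $\mcw=2$. As $\mrw=1$, the rank is $4/2=2$.
\end{exa}

\subsection{Long products need few random matrices}

We now turn to arbitrary matrices over a field $K$. Repeated squaring fails for several matrices, since the number of products is squared at each step. The next lemma lets us replace them by polylogarithmically many random linear combinations, at the price of a few exceptional positions.

Statements with few exceptional positions are known in identity testing as rank concentration~\cite{ASS13}. The choice of an extremal colouring below resembles basis isolation~\cite{AGKS15}, and the dimension count is in the spirit of~\cite{Nis91}. The point here is that the same few matrices serve at all other positions.

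For a positive integer $N$, put
\[
s=\lfloor2\log_2n\rfloor+1,\qquad L=\lfloor\log_2N\rfloor+1,\qquad D=3sL.
\]

\begin{lem}\label{lem:colour}
Let $\mathcal B\subseteq K^{n\times n}$ be finite, and let $F_0,\dots,F_\ell\in K^{n\times n}$ with $\ell\le N$. Write
\[
P(Y_1,\dots,Y_\ell)=F_0Y_1F_1\cdots Y_\ell F_\ell,
\]
and let $V$ be the span of these products with all $Y_i\in\mathcal B$. Let $X_1,\dots,X_D$ be linear combinations of $\mathcal B$ whose coefficients are drawn independently and uniformly from a finite set $\Lambda\subseteq K$.

With probability at least $1-n^2N/|\Lambda|$, the space $V$ is spanned by the products in which fewer than $s$ of the $Y_i$ are taken from $\mathcal B$ and all others from $\{X_1,\dots,X_D\}$.
\end{lem}

\begin{proof}
Call the products in the last sentence \emph{restricted}. We first treat the coefficients as indeterminates. For each \emph{colour} $c\in\{1,\dots,D+\ell\}$, let $X_c$ be the linear combination of $\mathcal B$ with its own tuple $\xi_c$ of indeterminate coefficients. Put $K_0=K(\xi_1,\dots,\xi_D)$ and $K_1=K(\xi_1,\dots,\xi_{D+\ell})$. Suppose that the restricted products do not span $V\otimes K_0$. Then some linear functional $\varphi$ with coefficients in $K_0$ vanishes on all of them, but not on $V$.

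A \emph{colouring} $\kappa$ gives each position $i$ either a colour in $\{1,\dots,D\}$ or its \emph{private} colour $D+i$. Its \emph{value} is $\varphi(P(X_{\kappa(1)},\dots,X_{\kappa(\ell)}))$. The value is multilinear in the tuples of the private colours used. Its coefficients are obtained by putting elements of $\mathcal B$ at the private positions. Thus, the value is nonzero if all positions are private, and zero if fewer than $s$ are. Among the colourings of nonzero value, fix one that minimises $\sum_i\kappa(i)$. It uses at least $s$ private colours.

\smallskip
\emph{Claim.} There is no interval $J$ of positions with distinct colours $a_1,\dots,a_s\le D$ absent from $J$ and distinct colours $b_1,\dots,b_s$ present in $J$ such that $a_j<b_j$ for all $j$.

\smallskip
Suppose there is. Write the product for $\kappa$ as $G'GG''$, where $G$ runs from the first to the last position of $J$. Put $\psi(Y)=\varphi(G'YG'')$. For $Z\subseteq\{1,\dots,s\}$, let $\sigma_Z$ be the automorphism of $K_1$ that exchanges $\xi_{a_j}$ and $\xi_{b_j}$ for all $j\in Z$. We apply it to matrices entrywise.

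Since the $a_j$ are absent from $J$, the matrix $\sigma_Z(G)$ results from recolouring $b_j$ to $a_j$ inside $J$ for all $j\in Z$. By minimality of $\kappa$, we have $\psi(\sigma_Z(G))\ne0$ if and only if $Z=\emptyset$. The map $\psi_Z=\sigma_Z\circ\psi\circ\sigma_Z$ is $K_1$-linear, and
\[
\psi_Z(\sigma_{Z'}(G))=\sigma_Z\bigl(\psi(\sigma_{Z\triangle Z'}(G))\bigr)
\]
is nonzero if and only if $Z=Z'$. So the $2^s>n^2$ matrices $\sigma_Z(G)$ are linearly independent in $K_1^{n\times n}$. This is impossible, and the claim follows.

\smallskip
Split $\{1,\dots,D\}$ into consecutive blocks $H_1<\dots<H_L$ of size $3s$, and let $H_{L+1}$ be the set of private colours. Call an interval \emph{$j$-rich} if it contains at least $s$ distinct colours of $H_j$. By the claim, a $(j+1)$-rich interval misses fewer than $s$ colours of $H_j$, so it contains more than $2s$ of them. Cutting it just after the $s$th of these first appears gives two disjoint $j$-rich intervals. By induction, a $j$-rich interval has length at least $2^{j-1}$. The interval of all positions is $(L+1)$-rich, so $\ell\ge2^L>N$, a contradiction.

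Hence, some $\dim V\le n^2$ restricted products are independent over $K_0$. This is witnessed by a nonzero minor of degree at most $n^2N$ in $\xi_1,\dots,\xi_D$. By the Schwartz--Zippel lemma, it stays nonzero under the random substitution with the stated probability.
\end{proof}

\subsection{Invariant subspaces in matrix multiplication time}

The following algorithm alternates squaring and sampling. In outline it resembles the recursion of Forbes and Shpilka~\cite{FS13}, which keeps polynomially many matrices per level.

\begin{thm}\label{thm:closure}
Let $A_1,\dots,A_m\in K^{n\times n}$, let $Y$ be a set of at most $m$ row vectors, and let $\Lambda\subseteq K$ be finite. A basis of the smallest subspace containing $Y$ and closed under right multiplication by the $A_i$ can be computed with $\Ot(mn^\omega)$ field operations. The algorithm uses random elements of $\Lambda$ and fails with probability $\Ot(n^5)/|\Lambda|$.

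If the $A_i$ are zero-one, $Y$ consists of integer vectors with $\Ot(n)$-bit entries, and $\Lambda$ consists of $\OO(\log(mn))$-bit integers, then the basis consists of integer vectors with $\Ot(n)$-bit entries.
\end{thm}

\begin{proof}
Let $\mathcal P$ be the span of all products of at most $n$ of the $A_i$, including the empty product. The required subspace is spanned by $Y\mathcal P$, because an increasing chain of subspaces grows at most $n$ times. Put $J=\lceil\log_2n\rceil$, $f_j=(2j+1)s$ and $N=n+f_J+1$. Then $D=\OO(\log^2n)$.

Let $E_0$ consist of $\Id$ and $D$ random linear combinations of $\Id,A_1,\dots,A_m$. Let $E_{j+1}$ consist of $\Id$ and $D$ random linear combinations of the products of two elements of $E_j$. Put $\Gamma_j=\{A_1,\dots,A_m\}\cup E_0\cup\dots\cup E_j$. We show that, with high probability, the following holds for $j=0,\dots,J$.
\begin{quote}
The space $\mathcal P$ lies in the span of products with at most $n/2^j+f_j+1$ \emph{regular} factors, taken from $E_j$, and at most $f_j$ further factors, taken from $\Gamma_j$.
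\end{quote}
For $j=0$ this is Lemma~\ref{lem:colour} with $\mathcal B=\{\Id,A_1,\dots,A_m\}$ and $\ell=n$.

Assume it for $j$. Before drawing $E_{j+1}$, fix at most $n^2$ such products whose span contains $\mathcal P$. In each of them the regular factors form at most $f_j+1$ runs. Pad each run to even length with $\Id$ and group it into pairs. This gives at most $n/2^{j+1}+f_j+1\le N$ pairs. Apply Lemma~\ref{lem:colour} with the pairs as positions, with $\mathcal B=E_jE_j$, and with the other factors collected in the $F_i$. The product lies in the span of products in which all but fewer than $s$ pairs are replaced by elements of $E_{j+1}$. The remaining pairs add fewer than $2s$ further factors. This proves the statement for $j+1$. The lemma is applied at most $(J+1)n^2$ times in total, which gives the failure probability.

Thus, $\mathcal P$ lies in the span of the products of $\lambda=2f_J+2=\OO(\log^2n)$ elements of $\Gamma_J$. Start with a basis chosen from $Y$. Repeat $\lambda$ times: multiply the current basis by every element of $\Gamma_J$, and select a basis from the resulting rows. The final span contains $Y\mathcal P$. It is also contained in the required subspace, since $\Gamma_J$ lies in the algebra generated by the $A_i$. As $|\Gamma_J|=m+\OO(\log^3n)$, the total cost is $\Ot(mn^\omega)$.

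In the integer case, the bit length of the entries at most doubles from $E_j$ to $E_{j+1}$, up to an additive $\OO(\log(mn))$. So it is $\Ot(n)$ throughout $\Gamma_J$. Each output vector is a vector of $Y$ times $\lambda$ elements of $\Gamma_J$.
\end{proof}

\section{Computing the rank in matrix multiplication time}

This section proves the following two theorems.

\begin{thm}\label{thm:main}
The rank of a UFA with $n$ states and $m$ letters can be computed by a randomised algorithm with $\Ot(mn^\omega)$ operations in the arithmetic model.
\end{thm}

\begin{thm}\label{thm:ram}
The rank of a UFA with $n$ states, $m$ letters and $t$ transitions can be computed by a randomised algorithm in time $\Ot(nt+mn^\omega)$ on a word RAM.
\end{thm}

Below, $T$ is a sufficiently large polynomial in the size of the whole input. We need to evaluate $\gamma$ without listing all minors, which we do by a standard random projection.

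\begin{lem}\label{lem:gamma}
Let $B$ be a $d\times n$ integer matrix of rank $d$ with $\Ot(n)$-bit entries. Then $\gamma(B)$ can be computed with $\Ot(n^\omega)$ arithmetic operations, with any prescribed inverse polynomial failure probability.
\end{lem}

\begin{proof}
Draw $k=\OO(\log(mn))$ independent uniform matrices $G_i\in\{1,\dots,T\}^{n\times d}$, and return the greatest common divisor of the numbers $\det(BG_i)$. These have $\Ot(n^2)$ bits. Euclid's algorithm on $b$-bit integers needs $\OO(b)$ additions, subtractions and comparisons if each division is done by repeated doubling, since the bit lengths of the quotients sum to $\OO(b)$. This gives the cost.

Write $B=B'B_0$, where $|\det B'|=\gamma(B)$ and $B_0$ consists of $d$ rows of a unimodular matrix. We must show that the numbers $\det(B_0G_i)$ are likely to be coprime. The matrix $B_0$ has rank $d$ modulo every prime $p$. We claim that $p\nmid\det(B_0G_i)$ with probability at least $1/4$ when $T\ge100n^3$.

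If $p>2n$, each entry of $G_i$ takes each residue with probability at most $1/p+1/T$. By the Schwartz--Zippel lemma, the determinant vanishes modulo $p$ with probability at most $n(1/p+1/T)\le0.51$. If $p\le2n$, then $G_i\bmod p$ is within total variation distance $n^2p/T\le0.02$ of uniform. For a uniform matrix $G$, the matrix $B_0G$ is uniform over $\mathbb F_p$, and is invertible with probability at least $\prod_{j\ge1}(1-2^{-j})>0.28$. This proves the claim.

With probability at least $1-n/T$ the number $\det(B_0G_1)$ is nonzero, and then it has $\Ot(n^2)$ prime divisors. Each of them divides all the other determinants with probability at most $(3/4)^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the components in time $\OO(mn^2)$. By Proposition~\ref{prop:known}(a) it suffices to treat them separately, each with failure probability at most $1/(3n)$. So let $M$ be strongly connected. If $\det(m\,\Id-S)\ne0$, its rank is zero by Proposition~\ref{prop:known}(b).

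Otherwise $M$ is complete. Fix a state $q$. Since $S$ is irreducible with spectral radius $m$, deleting row $q$ and column $q$ from $m\,\Id-S$ leaves a matrix with positive determinant. Set $\alpha_q$ and $\beta_q$ to this determinant and solve for the other entries. By Cramer's rule and Hadamard's bound, $\alpha$ and $\beta$ are integer vectors with $\Ot(n)$-bit entries.

Theorem~\ref{thm:closure}, with $\Lambda=\{1,\dots,T\}$, gives an integer basis $B$ of $U$ with $\Ot(n)$-bit entries. Lemma~\ref{lem:gamma} and Theorem~\ref{thm:gcd} then give $\mcw$. The same computation on the transposed matrices gives $\mrw$. By Proposition~\ref{prop:weights}(d), the rank is $\alpha^T\beta/(\mcw\cdot\mrw)$.
\end{proof}

On a word RAM we combine Theorem~\ref{thm:closure} with the pseudo-columns of~\cite{KR26}.

\begin{proof}[Proof of Theorem~\ref{thm:ram}]
Again let $M$ be strongly connected, and let $\chi$ be the characteristic polynomial of $S$. If $M$ is incomplete then $\chi(m)\neq0$. If it is complete then $\chi(m)=0$ and $\chi'(m)\ne0$. These integers have $\Ot(n)$ bits, so a random prime $p\in[T,2T]$ is unlikely to divide the relevant one. Working modulo $p$, we can therefore decide completeness. In the complete case, $m$ is a simple eigenvalue modulo $p$. Taking $\alpha$ and $\beta$ with coprime entries, we obtain their residues up to nonzero scalars, and $\alpha^T\beta\not\equiv0$.

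Fix $q$ and compute $\Mer(q)$ by a backward search from the diagonal in the product of $M$ with itself. Moving the two coordinates one after the other, as in~\cite{CR26}, this takes time $\OO(nt+mn^2)$. By Theorem~\ref{thm:closure}, compute the span over $\mathbb F_p$ of the vectors $\alpha^TM(w)-\alpha^T$. Solve for a vector $y$ orthogonal to it, supported on $\Mer(q)$, with $y_q=1$. A maximal column containing $q$ is a solution. For any solution, and $w$ as in Proposition~\ref{prop:weights}(b),
\[
\alpha^Ty\equiv\alpha^TM(w)y\equiv\alpha^TM(w)e_q=\mcw.
\]
We get $\mrw$ symmetrically. The quotient $\alpha^T\beta/(\mcw\cdot\mrw)$ does not depend on the unknown scalars. It gives $r$ modulo $p>n$, and hence $r$.
\end{proof}

\section{Finding a matrix of minimum rank}

The algorithms of this section are deterministic and run on a word RAM.

\begin{thm}\label{thm:find}
A matrix of minimum rank in a UFA, together with an SLP of size $\OO(n\log n)$ for a word producing it, can be found in time $\OO(mn^3\log n)$ and space $\OO(n^3)$. For total DFAs, time $\OO(mn^2\log n)$ and space $\OO(n^2)$ suffice.
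\end{thm}

\begin{thm}\label{thm:slp}
Every UFA with $n$ states has a word of minimum rank with an SLP of size $\OO(n)$, regardless of the alphabet. Size $n-1$ is necessary for some total DFAs.
\end{thm}

By Proposition~\ref{prop:known}(a), we fix a strongly connected UFA $M$, which may be incomplete. Choose a root state, a tree of paths into it and a tree of paths out of it. Let $\rho(p,q)$ be the word leading from $p$ to $q$ through the root along these trees. An SLP of size $\OO(n)$ defines the labels of all tree paths. Each $\rho(p,q)$ is then a concatenation of two symbols.

\subsection{Frames and reductions}

We repeatedly pass from a word $u$ to a word $uxu$. Induced automata of this kind appear in~\cite{BS16,KM21}, and the use of words avoiding a state to lower the rank goes back to~\cite{Tra11,Szy18}.

A \emph{frame} is a triple $(u,C,R)$ with $M(u)=CR$, where $C\in\{0,1\}^{Q\times I}$ has no zero column and $R\in\{0,1\}^{I\times Q}$ has no zero row. The elements of $I$ are its \emph{tokens}, and $|I|$ is its \emph{size}. Token $i$ has a column $C_i$ and a row $R_i$. Put
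\[
g(x)=RM(x)C.
\]
Then $Cg(x)R=M(uxu)$ and $g(x)g(x')=g(xux')$. Hence, the matrices $g(x)$ and all their products are zero-one.

The \emph{left reduction} by $x$ is the frame $(uxu,Cg(x),R)$, with the tokens of the zero columns of $g(x)$ deleted. It does not change the rows of the remaining tokens. The \emph{right reduction} is $(uxu,C,g(x)R)$, with the tokens of the zero rows deleted.

A column vector $y$ is \emph{immortal} if $M(w)y\ne0$ for all $w$, and similarly for row vectors. Thus, $C_i$ is immortal if and only if column $i$ of $g(x)$ is nonzero for all $x$. After either reduction, every column has the form $M(w)C_i$ and every row has the form $R_iM(w)$. So if all columns of a frame are immortal, this remains true under reductions, and the same holds for rows.

\begin{lem}\label{lem:immortal}
If all columns and rows of a frame $(u,C,R)$ are immortal, then $u$ has minimum rank.
\end{lem}

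\begin{proof}
By Proposition~\ref{prop:known}(c), every $g(x)$ is a permutation matrix. So every $M(x)$ has rank at least $|I|$, while $M(u)$ has rank at most $|I|$.
\end{proof}

\begin{lem}\label{lem:merge}
Let $i\neq i'$ be tokens. Suppose that $R_iM(v)$ and $R_{i'}M(v)$ both contain a state $q$, and let $c\in C_i$. Then $g(v\rho(q,c))$ has a zero column, and its column $i$ is nonzero. The symmetric statement holds with rows and columns exchanged.
\end{lem}

\begin{proof}
View $G=g(v\rho(q,c))$ as a digraph on the $k$ tokens. It has a loop at $i$ and an edge from $i'$ to $i$. If $G$ has no zero column, there are paths of every length ending in $i'$. For $j=1,\dots,k+1$, take one of length $k+1-j$, and continue with the edge to $i$ and $j-1$ loops. This gives $k+1$ distinct paths of length $k+1$ ending in $i$. Two of them start at the same token, so $G^{k+1}$ is not zero-one, a contradiction.
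\end{proof}

We call the left reduction by this word \emph{merging $i'$ with $i$}. It decreases the size and keeps the token $i$.

\subsection{Halving a frame}

\begin{lem}\label{lem:halve}
From a frame of size $1\le k\le n$ one can obtain, by reductions, a frame that has size at most $k/2$ or has only immortal columns. This adds $\OO(k)$ rules of constant length and at most one rule of length at most $n$ to the SLP.
\end{lem}

\begin{proof}
Let $(u^0,C^0,R^0)$ be the frame and $I^0$ its set of tokens. Superscripts number the frames. Choose states $p_i\in R^0_i$ and $c_i\in C^0_i$ for all $i$, and fix a token $h$. The first two steps prepare the frame so that a word killing one of its columns yields words killing all columns of $C^0$.

\emph{Step 1.} For $j\in I^0$ put $y_j=M(\rho(p_h,c_j))C^0_j$. This vector meets the row of $h$. Consider each $j$ in turn. As long as $y_j$ also meets the row of a token $i\ne h$, merge $i$ with $h$. Lemma~\ref{lem:merge} applies with $v=\rho(p_h,c_j)u^0$ and $q=p_j$. The token $h$ is kept and the remaining rows never change. So the resulting frame $(u^1,C^1,R^1)$ satisfies
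\begin{equation}\label{eq:one}
R^1y_j=e_h\qquad\text{for all }j\in I^0.
\end{equation}

\emph{Step 2.} Choose $c\in C^1_h$. For $i\in I^1$ put $y'_i=M(\rho(p_i,c))C^1_h$, which meets the row of $i$. Consider each $i$ in turn. As long as $i$ is still a token and $y_i'$ meets the row of another token, merge that token with $i$. Lemma~\ref{lem:merge} applies with $v=\rho(p_i,c)u^1$ and $q=p_h$. The resulting frame $(u^2,C^2,R^2)$ satisfies
\begin{equation}\label{eq:two}
R^2y'_i=e_i\qquad\text{for all }i\in I^2.
\end{equation}

\emph{Step 3.} Let $z^T$ be the sum of the rows of $R^2$. The sum of column $j$ of $R^2M(x)C^2$ is $z^TM(x)C^2_j$, an integer between $0$ and $n$. Apply Proposition~\ref{prop:known}(d) modulo a prime in $(n,2n]$. If all these sums equal one for all $x\in X$, then they do so for all words. In that case the columns of $C^2$ are immortal, and we stop.

Otherwise we have a word $x$ of length at most $n$ such that some column $j$ of $R^2M(x)C^2$ is zero or contains two ones. In the second case, Lemma~\ref{lem:merge} applies with $v=xu^2$ and $q=p_j$. Either way we get a word $x'$ and a token $i\in I^2$ with $R^2M(x')C^2_i=0$, and hence $M(u^2x')C_i^2=0$. For $j\in I^0$ define
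\[
w_j=u^2x'\;u^2\rho(p_i,c)\;u^1\rho(p_h,c_j).
\]
Using \eqref{eq:one} and then \eqref{eq:two}, we obtain
\begin{align*}
M(w_j)C^0_j&=M(u^2x'u^2\rho(p_i,c))\,C^1R^1y_j=M(u^2x'u^2)\,y'_i\\
&=M(u^2x')\,C^2R^2y'_i=M(u^2x')\,C^2_i=0.
\end{align*}

\emph{Step 4.} Return to the frame $(u^0,C^0,R^0)$. Under reductions, the current matrix $C$ keeps the form $C^0G$, where $G$ is zero-one, has $k$ rows and has no zero column. We maintain $G$, and do the following as long as the size exceeds $k/2$.

If some column of $G$ is a unit vector $e_j$, then $C^0_j$ is a column of $C$, and the left reduction by $w_j$ deletes its token. Otherwise every column of $G$ has at least two ones. There are more than $k/2$ columns, so two of them overlap, and so do the corresponding columns of $C$. The symmetric version of Lemma~\ref{lem:merge}, with empty $v$, gives a right reduction that decreases the size.

Each of Steps 1, 2 and 4 makes at most $k$ reductions. Apart from $x$, every new word is a concatenation of a bounded number of earlier symbols.
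\end{proof}

\subsection{Time and space}

\begin{proof}[Proof of Theorem~\ref{thm:find}]
Start with the frame $(\varepsilon,\Id,\Id)$. Apply Lemma~\ref{lem:halve} until the size is zero or all columns are immortal. Then apply its symmetric version until the size is zero or all rows are immortal. The columns stay immortal, so by Lemma~\ref{lem:immortal} the final word has minimum rank.

There are $\OO(\log n)$ applications, and their sizes $k$ sum to $\OO(n)$. The SLP therefore has $\OO(n)$ rules and size $\OO(n\log n)$. We store the matrix of each symbol. Altogether we perform $\OO(n\log n)$ multiplications of zero-one matrices with zero-one products, and $\OO(n)$ tests of loop conditions. Each takes time $\OO(n^2)$, by Proposition~\ref{prop:known}(e). Step 3 takes time $\OO(mn^3)$ per application. If there are several components, we concatenate their words and evaluate the SLP on the whole automaton, with $\OO(n\log n)$ further multiplications. This proves the bounds for UFAs.

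In a component of a total DFA, the matrices $M(w)$, $C$, $R$, $g(x)$ and $G$ are partial maps. They can be stored, multiplied and tested in time and space $\OO(n)$. The columns of $C$ are disjoint, so only left reductions occur, and the rows of $R$ remain distinct unit vectors. It remains to implement Step 3.

If the component has an undefined transition, let $x$ lead some token to it along the two trees and then read the missing letter. The partial map $g(x)$ is not total, so it has a zero column. The algorithm then ends with size zero.

If the component is total, all rows are immortal, and the symmetric applications are not needed. Here $g(x)$ has a column sum other than one if and only if $xu^2$ maps two tokens to the same state. A breadth-first search on pairs of states, started from all pairs of distinct tokens, finds a shortest such $x$ or shows that there is none. It takes time $\OO(mn^2)$ and space $\OO(n^2)$. By the argument in Step 3, a shortest $x$ has length at most $n$.
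\end{proof}

\subsection{Straight line programs of linear size}

To remove the logarithm from the SLP, we recurse on a smaller automaton of the same rank. Its construction follows the idea of the induced automata in~\cite{BS16}.

\begin{proof}[Proof of Theorem~\ref{thm:slp}]
We use induction on $n$ for strongly connected UFAs. Apply Lemma~\ref{lem:halve} to $(\varepsilon,\Id,\Id)$. If the result has immortal columns and positive size, apply the symmetric version once. With an SLP of size $\OO(n)$ we get either a word of minimum rank or a frame $(u,C,R)$ of size $1\le k\le n/2$. Consider the second case.

Choose $p_i\in R_i$, $c_i\in C_i$ and a token $h$. Let $X_0$ consist of the words $\rho(p_h,c_i)$ and $\rho(p_i,c_h)$ for all $i$. The average $A$ of the matrices $g(x)$, $x\in X_0$, is irreducible. Let $\pi^T$ and $\pi'$ be its positive left and right Perron vectors. Let $X_1$ be the set given by Proposition~\ref{prop:known}(d) for the vector $\pi^TR$, and let $X_2$ be the symmetric, suffix-closed set for $C\pi'$. An SLP of size $\OO(n)$ defines all words in $X_0\cup X_1\cup X_2$.

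Let $M'$ be the UFA on the tokens whose letters are these words $x$, with matrices $g(x)$. It is strongly connected. Take a word $x_1\cdots x_\ell$ of minimum rank for $M'$ from the induction hypothesis, and put $w=ux_1ux_2\cdots ux_\ell u$. Then
\[
M(w)=C\,g(x_1)\cdots g(x_\ell)\,R.
\]
The SLP size satisfies $\sigma(n)\le\sigma(\lfloor n/2\rfloor)+\OO(n)$, so it is $\OO(n)$. We show that $w$ has minimum rank.

This is clear if $M'$ is incomplete. Otherwise, write $g(x_1)\cdots g(x_\ell)=\sum_iy_iz_i^T$ as in Proposition~\ref{prop:weights}(c). Let $\alpha'$ and $\mcw'$ be the weight vector and the maximum column weight of $M'$. For every maximal column $y$ of $M'$ and every $j$, we have $\alpha'^TA^jy=\mcw'$. Hence, $A$ has spectral radius one. Averaging over $j$ and passing to the limit gives
\[
(\alpha'^T\pi')(\pi^Ty)=\mcw'\cdot\pi^T\pi'.
\]
So $\pi^Ty$ has the same value $\theta>0$ for all maximal columns $y$ of $M'$. For $x\in X_1$ the column $g(x)y$ is again maximal, so $\pi^TRM(x)Cy=\theta$. By the choice of $X_1$, this holds for all $x\in\Sigma^*$. Thus, each $Cy_i$ is immortal in $M$, and by symmetry so is each $z_i^TR$. These vectors form a frame for $w$, and Lemma~\ref{lem:immortal} applies.

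For the lower bound, take states $1,\dots,n$ and letters $a_2,\dots,a_n$, where $a_i$ maps $i$ to $i-1$ and fixes the other states. This DFA has rank one, and a word of rank one must contain every letter.
\end{proof}

\section{Parallel complexity}

\begin{thm}\label{thm:nc}
A word of minimum rank in a UFA, and its matrix, can be computed in $\NC$. For total DFAs this can be done in $\NC^2$.
\end{thm}

The next theorem is the only one that depends on the recent preprint~\cite{OAI26b}, which proves that $\BPL=\LL$.

\begin{thm}\label{thm:nl}
Deciding whether a given total DFA has a given rank is $\NL$-complete.
\end{thm}

\subsection{Derandomising random products}

The following lemma is Nisan's hashing technique~\cite{Nis94}, applied to zero-one monoids.

\begin{lem}\label{lem:sample}
Let $M$ be a UFA with $d$ states, and call a word \emph{good} if its matrix vanishes on a given set of positions. Let a list of $b$ words be given, where $b$ is a power of two. Starting from $\varepsilon$, repeatedly attach a uniformly random word of the list, always on the same side. Suppose that good words stay good in this process, and that the expected number of steps until the word is good is at most $\tau$, given in unary. Then a good word can be found in $\NC^2$.
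\end{lem}

\begin{proof}
Let $\ell$ be the least power of two with $\ell\ge4d^2\tau$. By Markov's inequality, a random product of $\ell$ words is good with probability at least $1-1/(4d^2)$. Put $\epsilon=1/(4\ell d^4)$, and let $N$ be the least power of two with $N\ge\max(b,d^2/\epsilon^2)$. Repeat the list to get words $w_i$ indexed by $i\in\mathbb F_N$. Let $A_0$ be the average of their matrices.

Given a list with average $A_j$, consider the list of words $w_iw_{f(i)}$ for a random affine map $f$ of $\mathbb F_N$. Each entry of its average matrix is an average of $N$ pairwise independent zero-one variables, and its mean is the corresponding entry of $A_j^2$. By Chebyshev's inequality and a union bound, for some $f$ all entries are within $\epsilon$ of their means. Try all $f$ in parallel and keep the first such list, with average $A_{j+1}$. With the matrices stored alongside the words, a round is in $\NC^1$. We perform $\log_2\ell$ rounds.

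All products of the matrices $A_j$ have entries in $[0,1]$. By telescoping, the entries of $A_{j+1}^e-A_j^{2e}$ have absolute value at most $ed^2\epsilon$. Summing over the rounds, the last average is entrywise within $\ell d^2\epsilon=1/(4d^2)$ of $A_0^\ell$. Its entries at the given positions therefore sum to at most $1/2$. So some word of the last list is good.
\end{proof}

In each application below, a quantity between $0$ and $n$ changes monotonically, and some word of the list changes it strictly while the current word is not good. We can then take $\tau=nb$, after padding the list with empty words. Conditions on pairs of states are expressed in the UFA $M\otimes M$. Shortest paths in $M$ and $M\otimes M$ can be computed in logarithmic space with an $\NL$ oracle, and hence in $\NC^2$.

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
In a total DFA, a word has minimum rank if and only if its image contains no two distinct mergeable states. Call such words good, and append words from a list containing a merging word for each mergeable pair. The monotone quantity is the size of the image.

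For UFAs we may assume strong connectivity. We parallelise the three stages of the construction in~\cite{KM21}.

\emph{Stage 1.} For each state $h$ we find a word $y_h$ that reaches no state of $\Mer(h)\setminus\{h\}$. For $q\in\Mer(h)$, take a word $v_q$ leading from both $h$ and $q$ to $h$. We append these words. Column $h$ of $M(wv)$ is the sum of the columns $q$ of $M(w)$ over all $q$ from which $v$ leads to $h$. So column $h$ never shrinks, and it grows if $v=v_q$ for a reached state $q\ne h$. If $w$ is good, this column is the same for all its extensions, so these are good too.

\emph{Stage 2.} We find a word $y$ that does not reach two distinct mergeable states, by prepending the words $y_h$. The set of reached states never grows. Suppose that $w$ reaches distinct mergeable states $p,p'$, and leads from $h$ to $p$. Every state from which $w$ leads to $p'$ is mergeable with $h$, and differs from $h$ by unambiguity. Hence, $y_hw$ does not reach $p'$. Symmetrically, we find a word $z$ such that no two distinct states of a common row both survive $z$.

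\emph{Stage 3.} Let $I$ be the set of states that are reached by $y$ and survive $z$. Restricting the columns of $M(y)$ and the rows of $M(z)$ to $I$ gives a frame for $u=yz$. By Stage 2, every $g(x)$ has at most one $1$ in each row and each column.

We compute a set $X$ of words whose pairs $(M(x),1)$ span those of all words. Start with $\Sigma\cup\{\varepsilon\}$, and repeatedly select a basis among the concatenations of two current words. Words of length at most $n^2$ suffice to span, so $\OO(\log n)$ rounds are enough. Each round consists of parallel rank computations, which are in $\NC^2$~\cite{Coo85}.

If $g(x)$ has all row sums equal to one for all $x\in X$, then this holds for all words. Every $g(x)$ is then a permutation matrix, and $u$ has minimum rank by Lemma~\ref{lem:immortal}. Otherwise some $g(x)$ with $x\in X$ has a zero row $i$. For each token $j$ put $x_j=\rho(p_j,c_i)ux$, where $p_j\in R_j$ and $c_i\in C_i$. Then row $j$ of $g(x_j)$ is zero. Apply Lemma~\ref{lem:sample} to the UFA with generators $g(x_j)$, calling a product good if it is zero. The monotone quantity is its number of ones. We obtain $g(x_{j_1})\cdots g(x_{j_\ell})=0$, and so $M(ux_{j_1}u\cdots x_{j_\ell}u)=0$.

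All words constructed have polynomial length, so their matrices can be computed in $\NC^2$.
\end{proof}

\subsection{The rank of a total DFA}

\begin{proof}[Proof of Theorem~\ref{thm:nl}]
Hardness holds already for rank one~\cite{KR25}. For membership it suffices to compute the rank in logarithmic space with an $\NL$ oracle, since $\LL^{\NL}=\NL$. Only components with no outgoing transition contribute to the rank, so let the DFA be strongly connected.

Call a total DFA \emph{saturated} if every state is mapped to every state by some letter, and every mergeable pair is merged by some letter. This can be checked in logarithmic space: the second condition says that the set of pairs merged by a letter is closed under taking predecessors. Using the oracle, we add shortest connecting and merging words as new letters. The result is saturated and has the same rank. It remains to show that saturated DFAs of a given rank can be recognised in $\BPL$, which equals $\LL$ by~\cite{OAI26b}.

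By repeating letters, assume that their number $m$ is a power of two. Let $\ell=100mn^3$. While a word does not have minimum rank, a random letter shrinks its image with probability at least $1/m$. So a random word of length $\ell$ has minimum rank except with probability at most $mn/\ell=1/(100n^2)$. Normalise $\alpha$ to a probability vector. All transition probabilities of the random walk are at least $1/m$, so its distribution after $\ell$ steps is within $(1-1/m)^\ell$ of $\alpha$ in total variation.

Fix a state $p$ and let $q$ be its image under a random word of length $\ell$. Test whether a second such word merges $p$ and $q$. Taking $\beta$ to be the all-ones vector in Proposition~\ref{prop:weights}, every nonzero column of a matrix of minimum rank has weight $1/r$. Hence, the test succeeds with probability within $1/(50n^2)$ of $1/r$. It stores only two states and a counter, and reads each random letter once. The possible values of $1/r$ are at least $1/n^2$ apart, so polynomially many repetitions determine $r$ with high probability.
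\end{proof}

\section{Conclusions and open problems}

The results leave the following gaps.
\begin{itemize}
\item Theorem~\ref{thm:main} is randomised and uses determinants with $\Ot(n^2)$ bits. For dense UFAs, our word RAM bounds remain cubic. Can the rank be computed with $\Ot(mn^\omega)$ bit operations? Can Theorem~\ref{thm:closure} be derandomised?
\item For total DFAs, Theorem~\ref{thm:find} is a logarithmic factor slower than the best known test for rank one. Can this factor be removed?
\item Is the rank of an arbitrary UFA computable in $\NL$? We do not know this even for deciding whether the rank is zero.
\item The words encoded by our SLPs may be exponentially long, so Theorem~\ref{thm:slp} gives no new bound for the \v{C}ern\'y conjecture. Is there always an SLP of linear size for a word of minimum rank and polynomial length?
\end{itemize}

\end{document}
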